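\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\Tk}{Tk}

\begin{document}
\title{Convex Neural Codes by Composition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
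We give a short proof of Jeffs' theorem that morphisms of neural codes preserve convexity and non-degeneracy and do not raise the embedding dimension. We treat a realization as a map onto the code and compose it with the morphism. Non-degeneracy survives because morphisms are monotone, so this step needs no convex geometry. The same method proves that Jeffs' code on six neurons is minimally non-convex, using two explicit arrangements in place of a computer search or the theory of covering relations.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A place cell is a neuron that fires while an animal is in a particular, roughly convex, part of its surroundings \cite{okeefe}. Curto, Itskov, Veliz-Cuba and Youngs \cite{neuralring} asked which patterns of joint firing such cells can produce. Jeffs \cite{morphisms} introduced morphisms as a way to compare these patterns, and his main theorem says that morphisms preserve convexity. In this paper we simplify the proof of that theorem and the proof of its principal application.

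A \emph{code} is a family $\C\subseteq 2^{[n]}$, whose members are called \emph{codewords}. We abbreviate $\{1,4,5\}$ to $145$, and so on. Given subsets $\U=\{U_1,\dots,U_n\}$ of a space $X$, the \emph{label} of a point $p\in X$ is
\[
u(p)=\{i\in[n]\mid p\in U_i\},
\]
and $\U$ is a \emph{realization} of the code $u(X)$. We write $U_\sigma=\bigcap_{i\in\sigma}U_i$, with $U_\emptyset=X$. A realization is \emph{convex} if $X$ and all $U_i$ are convex open subsets of some $\R^d$, possibly empty. A code with such a realization is \emph{convex}, and the least possible $d$ is its \emph{minimal embedding dimension}.

\begin{definition}[\cite{morphisms}]
The \emph{trunks} of $\C\subseteq 2^{[n]}$ are the empty set and the sets $\Tk_\C(\sigma)=\{c\in\C\mid\sigma\subseteq c\}$ for $\sigma\subseteq[n]$. A \emph{morphism} is a function between codes under which trunks pull back to trunks. An \emph{isomorphism} is a bijective morphism whose inverse is a morphism.
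\end{definition}

\begin{definition}[\cite{openclosed}]\label{def:nondeg}
Let $\U$ be a realization in $X\subseteq\R^d$, and extend $u$ to $\R^d$ by giving the points outside $X$ the label $\emptyset$. Then $\U$ is \emph{non-degenerate} if
\begin{itemize}
\item[(i)] the intersection of a fiber of $u$ with an open ball is always empty or has nonempty interior, and
\item[(ii)] $\bigcap_{i\in\sigma}\partial U_i\subseteq\partial U_\sigma$ whenever $\emptyset\neq\sigma\subseteq[n]$.
\end{itemize}
\end{definition}

The main theorem is the following.

\begin{theorem}[{\cite[Theorem 1.3]{morphisms}}]\label{thm:main}
Let $f:\C\to\D$ be a morphism. If $\C$ has a convex realization in $\R^d$, then so does $f(\C)$. If $\C$ has a non-degenerate convex realization in $\R^d$, then so does $f(\C)$. Hence passing to an image never raises the minimal embedding dimension, and both convexity and this dimension are invariant under isomorphism.
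\end{theorem}

Curto and Youngs \cite{maps} had proved the convexity statement for a smaller class of maps. Jeffs first puts every morphism in a normal form, then builds new sets from the $U_i$, and then checks that they realize the image. Kunin, Lienkaemper and Rosen \cite{matroids} extend these steps to any intersection-closed family of sets. For non-degeneracy, Jeffs notes without details that (ii) passes to intersections. He then obtains (i) from a result of convex geometry, \cite[Lemma 2.11]{openclosed}, which says that (ii) implies (i) for convex open sets.

Our proof starts from the map $f\circ u$. It produces essentially Jeffs' sets, and the formula $f\circ u$ appears in his verification step. Taking it as the definition removes both the normal form and the verification. The larger saving is in non-degeneracy. Condition (i) is inherited by every composite of $u$, and condition (ii) by every monotone one, so the geometric lemma is not needed.

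Composition also shortens the most laborious proof in \cite{morphisms}. A non-convex code is \emph{minimally non-convex} if its proper trunks and its non-isomorphic images under morphisms are all convex. Let $\Delta(\C)$ be the simplicial complex generated by $\C$. A face $\sigma\in\Delta(\C)\setminus\C$ is a \emph{local obstruction of the first kind} if its link is not contractible \cite{local}, and \emph{of the second kind} if its link is not collapsible \cite{undecidability}.

\begin{theorem}[{\cite[Theorem 5.10]{morphisms}}]\label{thm:mnc}
The code
\[
\C_0=\{3456,123,145,256,45,56,1,2,3,\emptyset\}
\]
is minimally non-convex and has no local obstruction of either kind.
\end{theorem}

The original proof enumerates the images of three codes in Sage. Jeffs later treated an infinite family generalizing $\C_0$ by hand \cite{sunflowers}. That work develops the covering relation in the poset of codes, and uses the convexity of max-intersection complete codes \cite{openclosed}. We treat only $\C_0$, and need neither tool.

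Section \ref{sec:labelings} recasts realizations as maps. Section \ref{sec:convexity} proves Theorem \ref{thm:main}, and Section \ref{sec:mnc} proves Theorem \ref{thm:mnc}. No proof below relies on a result about codes from elsewhere.

\section{Labelings: Basic Definitions and Properties}\label{sec:labelings}

Every function $u:X\to2^{[n]}$ is the label map of exactly one family, namely $U_i=\{p\in X\mid i\in u(p)\}$. If $\C=u(X)$, then
\[
u^{-1}(\Tk_\C(\sigma))=U_\sigma\qquad\text{for all }\sigma\subseteq[n].
\]
Finite intersections of convex open sets are convex and open. So the label maps of convex realizations are exactly the following maps.

\begin{definition}
A \emph{convex labeling} of $\C$ is a surjection $u:X\to\C$, with $X\subseteq\R^d$, under which every trunk pulls back to a convex open subset of $\R^d$.
\end{definition}

We also use the fact that a morphism $f:\C\to\D$ is \emph{monotone}, that is, $c\subseteq c'$ implies $f(c)\subseteq f(c')$. Indeed, $f^{-1}(\Tk_\D(f(c)))$ is a trunk containing $c$, so it contains $c'$.

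\section{Morphisms and Convexity}\label{sec:convexity}

\begin{customthm}{\ref{thm:main}}
Let $f:\C\to\D$ be a morphism. If $\C$ has a (non-degenerate) convex realization in $\R^d$, then so does $f(\C)$.
\end{customthm}

\begin{proof}
Let $u:X\to\C$ be a convex labeling, with sets $U_i$. If $\emptyset\in\C$ we take $X=\R^d$, which changes neither the $U_i$ nor the code. Trunks of $f(\C)$ pull back under $f$ to trunks of $\C$, and these pull back under $u$ to convex open sets. So $v=f\circ u$ is a convex labeling of $f(\C)$. Call its sets $V_j$.

Now suppose that the $U_i$ are non-degenerate. Extend $u$ and $v$ by $\emptyset$ outside $X$, and set $f(\emptyset)=\emptyset$ if $\emptyset\notin\C$. Then $f$ is still monotone, and $v=f\circ u$ on all of $\R^d$. Each fiber of $v$ is a union of fibers of $u$, so $v$ satisfies (i).

For (ii), let $\tau\ne\emptyset$ and $p\in\bigcap_{j\in\tau}\partial V_j$. Put $\sigma=\{i\mid p\in\partial U_i\}$ and $c=u(p)\cup\sigma$. All points $q$ in some neighborhood $N$ of $p$ satisfy
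\[
u(p)\subseteq u(q)\subseteq c.
\]
By (ii) for the $U_i$, the point $p$ is a limit of points $q_k\in N\cap U_\sigma$ (if $\sigma=\emptyset$, take $q_k=p$). These points have $u(q_k)=c$. For $j\in\tau$, the set $V_j$ contains a point $q\in N$, so monotonicity gives
\[
j\in f(u(q))\subseteq f(c)=v(q_k).
\]
Thus every $q_k$ lies in $V_\tau$. The limit $p$ does not, since the $V_j$ are open. Hence $p\in\partial V_\tau$.
\end{proof}

The bound on the minimal embedding dimension follows by taking $d$ minimal. Invariance follows by applying the theorem to an isomorphism and to its inverse.

\section{A Minimally Non-Convex Code}\label{sec:mnc}

In this section $\Tk$ without a subscript refers to $\C_0$. We will show that $\C_0$ can be realized once any single trunk $\Tk(i)$ is excused from the requirement of convexity. A morphism that is not an isomorphism onto its image never uses one of these six trunks, so composing will realize the image.

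We begin by making $\C_0$ convex in two ways. They are analogues of the two enlargements of a five-neuron code found by Lienkaemper, Shiu and Woodstock \cite[Section 3]{obstructions}. The first arrangement is an instance of the half-space construction of Cruz, Giusti, Itskov and Kronholm \cite{openclosed}.

Let $m_1,\dots,m_4$ be the maximal codewords $123,145,256,3456$. Their pairwise intersections are $1,2,3,5,45,56$, and the further intersections are $5$ and $\emptyset$. So the intersections of nonempty sets of maximal codewords form the code
\[
\B=\C_0\cup\{5\}.
\]
In particular, $\B$ is closed under intersection.

\begin{lemma}\label{lem:two}
There are convex labelings $\beta:\R^3\to\B$ and $\alpha:\R^2\to\A$, where $\A$ is a code with $\C_0\subseteq\A\subseteq\C_0\cup\{12,13,23\}$.
\end{lemma}

\begin{proof}
Identify $\R^3$ with the hyperplane $t_1+t_2+t_3+t_4=1$ in $\R^4$, and let
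\[
\beta(t)=\bigcap_{k\,:\,t_k\ge0}m_k.
\]
The index set ranges over exactly the nonempty subsets of $[4]$, so the image is $\B$. We have $i\in\beta(t)$ if and only if $t_k<0$ for every $k$ with $i\notin m_k$. This condition defines a convex open set.

Let $\alpha$ be the label map of the following convex open sets in the plane:
\begin{align*}
U_1&=\{y>3+x\},&U_2&=\{y>3-x\},&U_3&=\{|x|<1\},\\
U_4&=\{y<0,\ x<1\},&U_5&=\{y<0\},&U_6&=\{y<0,\ x>-1\}.
\end{align*}
\[
\begin{tikzpicture}[scale=0.7,every node/.style={font=\scriptsize}]
\draw (-7,0)--(7,0);
\draw (-1,-2.2)--(-1,6) (1,-2.2)--(1,6);
\draw (-5.2,-2.2)--(3,6) (5.2,-2.2)--(-3,6);
\node at (-5.8,-1.1) {$145$}; \node at (-2.5,-1.1) {$45$};
\node at (0,-1.1) {$3456$};
\node at (2.5,-1.1) {$56$}; \node at (5.8,-1.1) {$256$};
\node at (-4,2.7) {$1$}; \node at (4,2.7) {$2$}; \node at (0,1.1) {$3$};
\node at (-1.6,0.6) {$\emptyset$}; \node at (1.6,0.6) {$\emptyset$};
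\node at (-0.62,3) {$13$}; \node at (0.62,3) {$23$};
\node at (0,5) {$123$};
\node at (-1.65,5.5) {$12$}; \node at (1.65,5.5) {$12$};
\end{tikzpicture}
\]
Where $y\geq0$, every label is a subset of $123$. Where $y<0$, the label is $45$ or $145$ for $x\le-1$, is $3456$ for $|x|<1$, and is $56$ or $256$ for $x\ge1$. The line $y=-1$ carries all five of these labels, the line $y=0$ carries $1,2,3,\emptyset$, and $(0,4)$ has label $123$.
\end{proof}

\begin{proposition}\label{prop:excuse}
For each $i\in[6]$ there is a surjection $w:\R^d\to\C_0$, with $d\le3$, under which every trunk other than $\Tk(i)$ pulls back to a convex open set.
\end{proposition}

\begin{proof}
We take $w=r\circ\alpha$ or $w=r\circ\beta$, where $r$ is the identity on $\C_0$ and sends the extra codewords into $\C_0$. It is enough to show that $r^{-1}(T)$ is a trunk for each nonempty trunk $T\neq\Tk(i)$ of $\C_0$. Write $T=\Tk(\sigma)$, where $\sigma\in\B$ is the intersection of the members of $T$.

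For $i=4,5,6$, define $r:\B\to\C_0$ by $r(5)=45,\ \emptyset,\ 56$ respectively. Then $r^{-1}(T)=\Tk_\B(\sigma)$ unless $\sigma$ is contained in exactly one of the words $5$ and $r(5)$. The only such $\sigma\in\B$ is $45,\ 5,\ 56$ respectively, and it gives the excluded trunk $\Tk(i)$.

For $i\le3$, write $\{i,j,k\}=\{1,2,3\}$ and define $r:\A\to\C_0$ by
\[
ij\mapsto j,\qquad ik\mapsto k,\qquad jk\mapsto123.
\]
This map alters only subsets of $123$, and only at $i$. So $r^{-1}(T)=\Tk_\A(\sigma)$ unless $i\in\sigma\subseteq123$. The only such $\sigma\in\B$ are $\{i\}$, which is excluded, and $123$, for which $r^{-1}(T)=\Tk_\A(jk)$.
\end{proof}

The non-convexity argument below is a variant of the one in \cite[Lemma 3.2 and Theorem 3.1]{obstructions}. We iterate a contraction where those authors examine triangles at a boundary point.

\begin{customthm}{\ref{thm:mnc}}
The code $\C_0$ is minimally non-convex and has no local obstruction of either kind.
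\end{customthm}

\begin{proof}
\emph{Images.} Let $f:\C_0\to\D$ be a surjective morphism. Suppose first that for each $i\in[6]$ we have $\Tk(i)=f^{-1}(T_i)$ for some trunk $T_i$ of $\D$. Then $i\in c$ if and only if $f(c)\in T_i$, so $f$ is bijective. Also $f(\Tk(\sigma))=\bigcap_{i\in\sigma}T_i$ is a trunk for every $\sigma$, so $f$ is an isomorphism. Otherwise, some $\Tk(i)$ is not the preimage of a trunk. With $w$ as in Proposition \ref{prop:excuse}, the map $f\circ w$ is then a convex labeling of $\D$.

\emph{Trunks.} The empty trunk is realized in the empty space. Any other proper trunk is $\Tk(\sigma)$ with $\sigma\ne\emptyset$. It equals $\Tk_\A(\sigma)$ if $\sigma$ meets $\{4,5,6\}$, and $\Tk_\B(\sigma)$ if not. Restricting $\alpha$ or $\beta$ to the preimage of this trunk gives a convex labeling of it.

\emph{Non-convexity.} Suppose that $U_1,\dots,U_6$ is a convex realization of $\C_0$. Choose points $p,q,x_0$ with labels $145,256,123$. The segment $[p,q]$ lies in $U_5$, so it is covered by the open sets $U_4\ni p$ and $U_6\ni q$. Being connected, it contains a point $z$ of both, and the label of $z$ must be $3456$. The code also shows that $W=U_{123}$ equals both $U_{13}$ and $U_{23}$, and is disjoint from $U_5$.

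Write $h_y(x)=(1-\varepsilon)x+\varepsilon y$. Since $U_3$ is open, we can fix $\varepsilon\in(0,1)$ so that $h_p$ and $h_q$ send both $x_0$ and $z$ into $U_3$. By convexity they send all of $[x_0,z]$ into $U_3$. So for $x\in W\cap[x_0,z]$ we have
\[
h_p(x)\in U_{13}=W\qquad\text{and}\qquad h_q(x)\in U_{23}=W.
\]
The point $h_z(x)$ lies between these two, so $h_z$ maps $W\cap[x_0,z]$ into itself. The iterates of $x_0$ under $h_z$ therefore stay in $W$ and converge to $z$. But $z$ lies in the open set $U_5$, which misses $W$. This is a contradiction.

\emph{Local obstructions.} Let $\sigma\in\Delta(\C_0)\setminus\C_0$. If $\sigma\neq5$, then $\sigma\notin\B$, so the facets containing $\sigma$ share a vertex outside $\sigma$. The link is then a cone (an observation from \cite{local}), and cones are collapsible. If $\sigma=5$, the link has facets $346,14,26$. It collapses onto the triangle $346$, and then to a point. Collapsible complexes are contractible, so neither kind of obstruction occurs.
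\end{proof}

\section{Conclusion}\label{sec:conclusion}

The non-degeneracy argument in Section \ref{sec:convexity} uses only that the sets are open and that $f$ is monotone. It therefore applies equally to realizations by open sets that are not convex. The argument in Section \ref{sec:mnc} also gives a uniform bound: all proper trunks and all non-isomorphic images of $\C_0$ have convex realizations in dimension at most $3$. They all come from two convex enlargements of $\C_0$, which suggests a question.

\begin{question}
Let $\C\subseteq2^{[n]}$ be minimally non-convex. Is every non-isomorphic image of $\C$ also an image of a convex code $\C'$ with $\C\subseteq\C'\subseteq\Delta(\C)$? If so, how many such codes $\C'$ are needed?
\end{question}

\end{document}
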